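\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PD{\mathcal{P}_n}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\eps{\epsilon}
\def\pd{\partial}
\def\pb{\bar\partial}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\diag}{diag}

\title{Sampling Positive Definite Matrices:\\ A Sharp Convexity Threshold in Nonpositive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial-time sampling of convex bodies extends from Euclidean space to manifolds of nonnegative curvature. This leaves out the main example in geodesically convex optimization, the cone of positive definite matrices with its invariant metric. We determine how much convexity is needed on the Hermitian cone, along a scale of conditions indexed by $\theta\in[0,1]$ that runs from geodesic convexity ($\theta=0$) to pseudoconvexity ($\theta=1$). The endpoint $\theta=1$ covers all horoconvex bodies and the standard potentials of operator scaling and robust covariance estimation. There we prove a dimension-free isoperimetric bound: on a body of radius $R$ whose members have condition number at most $\kappa$, the Poincar\'e constant is at most $2\kappa R^2$. We deduce algorithms for sampling and integration that need no warm start and are polynomial in the dimension, $\kappa$, the aspect ratio and the oscillation of the potential. For every $\theta<1$ both conclusions fail, already for $\kappa=9$. The Poincar\'e constant can be exponential in the dimension, and sampling and approximating the volume are NP-hard.
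\end{abstract}

\section{Introduction}

Since the work of Dyer, Frieze and Kannan \cite{DFK}, random walks have given polynomial-time algorithms for two basic problems on a convex body $\Omega$ with a convex potential $V$: (i) Sampling: generate a point whose law is close to the probability measure $\mu\propto e^{-V}d\vol$ on $\Omega$, and (ii) Integration: estimate $\int_\Omega e^{-V}d\vol$ with small relative error \cite{AK,LS93,LV06}. The geometric fact behind these algorithms is that $\mu$ has no bottleneck. We measure this by the \emph{Poincar\'e constant} $C_P(\mu)$, the least number such that
\[
\Var_\mu(u)\le C_P(\mu)\int|\nabla u|^2\,d\mu
\]
for all bounded locally Lipschitz $u$. In Euclidean space, $C_P(\mu)=O(R^2)$ for a body of radius $R$, whatever the dimension \cite{PW,LS93}.

Goyal and Shetty \cite{GS} asked how much of algorithmic convex geometry survives on Riemannian manifolds. They gave a sampler for geodesically convex sets in nonnegative sectional curvature, and pointed out that many applications have nonpositive curvature and so lie outside their setting. These applications \cite{BFGOWW,SH} take place mostly on the cone of positive definite matrices. We work with the cone $\PD$ of $n\times n$ Hermitian positive definite matrices. It has dimension $N=n^2$, and
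\[
d(X,Y)=\bigl|\log (X^{-1/2}YX^{-1/2})\bigr|,\qquad d\vol(X)=(\det X)^{-n}\,dX,
\]
where $|\cdot|$ is the Frobenius norm.

The obstacle is that the Ricci curvature of $\PD$ equals $-n/2$ in traceless directions. The Bakry--\'Emery criterion \cite{BE} therefore needs a potential with strong convexity of order $n$, and estimates in terms of curvature and diameter \cite{Mil} give only $C_P(\mu)\le O(R^2)e^{O(nR^2)}$. A factor of the same kind appears in the bounds of Cheng, Zhang and Sra for the Langevin algorithm \cite{CZS}. Other analyses of sampling on manifolds \cite{GV,GBM} and on nonconvex bodies \cite{VW} take a functional inequality as a hypothesis. So we ask: can convex sets of positive definite matrices be sampled in polynomial time, and for which notion of convexity?

We show that for geodesic convexity the answer is no, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. It is yes, for polynomially conditioned matrices, under a stronger condition that the usual examples satisfy. We first describe this condition and the scale that joins it to geodesic convexity.

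\subsection{From horoconvex to geodesically convex}

Every $X\in\PD$ can be written as $gg^*$ with $g\in GL_n(\C)$. We call a continuous function $V$ on an open subset of $\PD$ \emph{plurisubharmonic} (psh) if $g\mapsto V(gg^*)$ is subharmonic along every complex line. We call an open set $\Omega\subseteq\PD$ \emph{pseudoconvex} if its lift $\widetilde\Omega=\{g: gg^*\in\Omega\}$ is a pseudoconvex open subset of $\C^{n\times n}$. A \emph{body} is a nonempty, bounded, open, geodesically convex subset of $\PD$.

For $\theta\in[0,1]$, $X\in\PD$ and $W\in\C^{n\times n}$, consider the surface
\begin{equation}\label{eq:surface}
X(z)=X+zW+\bar zW^*+|z|^2Q_\theta,\qquad
Q_\theta=\tfrac{1+\theta}{2}\,WX^{-1}W^*+\tfrac{1-\theta}{2}\,W^*X^{-1}W,
\end{equation}
for small $z\in\C$. A $C^2$ function $V$ is \emph{$\theta$-convex} if
\[
\LL_\theta V(X;W):=\pd_z\pd_{\bar z}V(X(z))\big|_{z=0}\ge0\qquad\text{for all }X,W.
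\]
If $W=A+iB$ with $A,B$ Hermitian, then $\LL_0V(X;W)=\nabla^2V(A,A)+\nabla^2V(B,B)$, where $\nabla^2$ is the Riemannian Hessian. So $0$-convex means geodesically convex. For $\theta=1$ we have $X(z)=g_zg_z^*$ with $g_z=g+zW(g^*)^{-1}$, so $1$-convex means psh. The quantity $\LL_\theta$ is affine in $\theta$, and $\LL_0V(X;W)$ is the mean of $\LL_\theta V(X;W)$ and $\LL_\theta V(X;W^*)$. Hence the conditions get weaker as $\theta$ decreases.

A \emph{$\theta$-convex body} is a nonempty set $\{X\in\Omega_0:F(X)<\tau\}$, where $\Omega_0$ is a pseudoconvex body and $F$ is $\theta$-convex on $\Omega_0$. A body is \emph{horoconvex} if it is the interior of an intersection of horoballs, that is, of sublevel sets of Busemann functions. Horoconvexity has been used for computational geometry on the cone \cite{FMPV} and for optimization with curvature-independent rates \cite{LLN,CK}. By Lemma \ref{lem:dist} below, for bodies we have
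\[
\text{horoconvex}\ \Longrightarrow\ \text{pseudoconvex}\ \Longleftrightarrow\ 1\text{-convex}\ \Longrightarrow\ \theta\text{-convex}\ \Longrightarrow\ \text{geodesically convex}.
\]

\subsection{Scaling potentials and scatter posteriors}\label{sec:examples}

Sums, positive multiples and maxima of psh functions are psh, and so is $\log\|f(g)\|$ for a nonvanishing holomorphic map $f$. This covers $\pm\log\det X$, the Kempf--Ness functions of noncommutative optimization \cite{BFGOWW}, and, by the Cauchy--Binet formula, the operator scaling potentials $\log\det\sum_jM_j^*XM_j$. Lemma \ref{lem:dist} adds the objective $\sum_jd(X,Y_j)^2$ of the Karcher mean.

For a statistical example, take observations $y_1,\dots,y_k\in\C^n$ from a complex Student law with $\nu$ degrees of freedom and unknown scatter matrix $X$. As prior take the Jeffreys measure $d\vol$, restricted to the pseudoconvex body
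\begin{equation}\label{eq:interval}
\{X:\kappa^{-1/2}I\prec X\prec\kappa^{1/2}I\}.
\end{equation}
The posterior has the psh potential
\[
V(X)=k\log\det X+\Bigl(n+\frac\nu2\Bigr)\sum_{j=1}^k\log\Bigl(1+\frac2\nu\,y_j^*X^{-1}y_j\Bigr),
\]
whose oscillation on \eqref{eq:interval} is at most $k(2n+\nu/2)\log\kappa$. The posterior need not be logconcave in the entries of $X$ or of $X^{-1}$. Theorem \ref{thm:sample} samples it in time polynomial in $n,k,\nu$ and $\kappa$, for every data set.

\subsection{Our results}

Let $B(X,r)$ denote the open geodesic ball. The maps $X\mapsto gXg^*$ are isometries and preserve all the notions above, so we center our sets at $I$. The first result is an isoperimetric bound that does not depend on the dimension.

\begin{theorem}\label{thm:poincare}
Let $\Omega\subseteq B(I,R)$ be a connected pseudoconvex open set whose members have condition number at most $\kappa$. Let $V$ be psh on $\Omega$ and let $\mu\propto e^{-V}d\vol$ be a probability measure on $\Omega$. Then
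\[
C_P(\mu)\le\frac e2\cdot\frac{\sinh(\log\kappa)}{\log\kappa}\,R^2\le2\kappa R^2 .
\]
\end{theorem}

One can always take $\kappa=e^{\sqrt2R}$, but $\kappa$ is often much smaller. For the set \eqref{eq:interval} with constant $\kappa$, the theorem gives $O(n)$ for every psh potential, where the curvature estimate gives $e^{O(n^2)}$. The dependence on $\kappa$ is optimal up to logarithmic factors (Proposition \ref{prop:kappa}).

Our second result shows that nothing weaker on the scale suffices.

\begin{theorem}\label{thm:limit}
Fix $\theta\in[0,1)$. For each graph $G$ on $n\ge4$ vertices, formula \eqref{eq:body} defines a $\theta$-convex body $\Omega_G$ with
\[
B\Bigl(I,\frac{1-\theta}{300\sqrt n}\Bigr)\subseteq\Omega_G\subseteq\{X: I/3\prec X\prec3I\}.
\]
If $G=K_{n/2,n/2}$ and $n$ is large enough, the uniform measure on $\Omega_G$ has Poincar\'e constant at least $e^{(1-\theta)n^2/300}$.
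\end{theorem}

The same threshold governs computation. We say that a body $\Omega$ and a potential $V$ have \emph{parameters} $(r,R,\kappa,\Lambda)$, where $r\le1\le\Lambda$, if
\[
B(I,r)\subseteq\Omega\subseteq B(I,R),\qquad \sup_\Omega V-\inf_\Omega V\le\Lambda,
\]
and all members of $\Omega$ have condition number at most $\kappa$. Put
\[
L=4(N+N\log\kappa+\Lambda).
\]
The algorithm is given these parameters, a membership oracle for $\Omega$ and an evaluation oracle for $V$. We work in real arithmetic, with Hermitian eigendecomposition as a primitive. One step of the walk in Section \ref{sec:sampling} uses $O(1)$ oracle calls and matrix operations.

\begin{theorem}\label{thm:sample}
Let $\Omega$ be a pseudoconvex body and $V$ a psh potential with parameters $(r,R,\kappa,\Lambda)$, and let $0<\eps<1$. Start the walk at $e^S$, where $S$ is a uniformly random Hermitian matrix with $|S|<r$. After
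\[
O\left(N\Bigl(\frac{\kappa\Lambda LR}{r}\Bigr)^2\Bigl(L+N\log\frac Rr+\log\frac1\eps\Bigr)\right)
\]
steps, its law is within $\eps$ of $\mu$ in total variation. Moreover, $\int_\Omega e^{-V}d\vol$ can be estimated within a factor $1\pm\eps$, with probability at least $3/4$, in time polynomial in $n,\kappa,\Lambda,R/r$ and $1/\eps$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix a rational $\theta\in[0,1)$ and $\eps>0$. Given $G$, it is NP-hard to approximate $\vol(\Omega_G)$ within a factor $\exp(n^{2-\eps})$. If the uniform measure on $\Omega_G$ can be sampled within total variation distance $1/4$ in polynomial time, then $\mathrm{NP}\subseteq\mathrm{BPP}$. Both statements also hold for the set of real matrices in $\Omega_G$, which is a geodesically convex body in the real positive definite cone.
\end{theorem}

For bodies in $\PD$ with polynomially bounded parameters, the picture is as follows.
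\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Body & Worst Poincar\'e constant & Sampling and volume\\
\hline
Horoconvex & at most $2\kappa R^2$ & polynomial time\\
Pseudoconvex ($\theta=1$) & at most $2\kappa R^2$ & polynomial time\\
$\theta$-convex ($0<\theta<1$) & at least $e^{(1-\theta)N/300}$ & NP-hard\\
Geodesically convex & at least $e^{N/300}$ & NP-hard\\
\hline
\end{tabular}
\end{center}

The proof of Theorem \ref{thm:poincare} passes to $GL_n(\C)$. There the invariant volume has the density $|\det g|^{-2n}$, whose logarithm is pluriharmonic, so H\"ormander's estimate applies with no curvature term. The device of combining this estimate with a symmetry that forces invariant holomorphic functions to be constant comes from Berndtsson's complex Pr\'ekopa theorem \cite{Ber} (see also \cite{CE}). That theorem was extended to compact group actions in \cite{DZZ,DHJ}. Complex-analytic proofs of other real Poincar\'e inequalities were given by Klartag \cite{Kla} and Chafa\"i \cite{Cha}.

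\section{Preliminaries}

We use the following facts about $\PD$ \cite{Bha}. The geodesic from $X$ to $Y$ is
\[
X\#_tY=X^{1/2}(X^{-1/2}YX^{-1/2})^tX^{1/2},\qquad 0\le t\le1.
\]
Let $H$ be Hermitian with eigenvalues $\lambda_i$, and put $t_{ij}=\lambda_i-\lambda_j$. The differential of the diffeomorphism $H\mapsto e^H$ has singular values $\sinh(t_{ij}/2)/(t_{ij}/2)$, $1\le i,j\le n$. (Such quotients are extended by continuity at $0$.) Thus $d\vol=J(H)\,dH$, where
\[
J(H)=\prod_{i<j}\Bigl(\frac{\sinh(t_{ij}/2)}{t_{ij}/2}\Bigr)^2 .
\]
The derivative of $\log(\sinh s/s)$ lies in $[0,1]$ for $s\ge0$, so
\begin{equation}\label{eq:J}
0\le\log J(H)-\log J((1-\eta)H)\le\frac{\eta N}{2}\max_{i,j}|t_{ij}|\le\eta N|H|\qquad(0\le\eta\le1).
\end{equation}
We write $v_r$ for the volume of the Euclidean ball of radius $r$ in $\R^N$. The Haar measure $|\det g|^{-2n}dg$ pushes forward under $g\mapsto gg^*$ to a multiple of $d\vol$.

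We also use standard facts from \cite[Chapter 2]{Hbook}. The set $GL_n(\C)$ is pseudoconvex. Pseudoconvexity of open sets is preserved by invertible linear maps, and by taking a component, the interior of an intersection, or a strict sublevel set of a continuous plurisubharmonic function.

A psh function is geodesically convex. Indeed, for Hermitian $A$, its lift restricted to the holomorphic curve $z\mapsto ge^{zA/2}$ is $V(ge^{(\operatorname{Re}z)A}g^*)$, and a subharmonic function of $\operatorname{Re}z$ alone is convex.

Our main tool is H\"ormander's theorem \cite{H65,Dem}, applied to the equation $\pb v=\pb U$. See \cite[Section 2]{Blo} for the formulation with nonsmooth weights.

\begin{lemma}\label{lem:hormander}
Let $D\subseteq\C^N$ be a pseudoconvex open set. Let $\varphi$ be plurisubharmonic on $D$, and let $\psi$ be smooth and strictly plurisubharmonic. Let $U:D\to\R$ be locally Lipschitz and $K\ge0$ locally bounded and measurable. Suppose that for almost every $g\in D$ and all $\xi\in\C^N$,
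\[
|\pd_zU(g+z\xi)|^2\le K(g)\,\pd_z\pd_{\bar z}\psi(g+z\xi)\qquad\text{at }z=0 .
\]
Then there is a holomorphic function $f$ on $D$ with
$\int_D|U-f|^2e^{-\varphi-\psi}dg\le\int_DKe^{-\varphi-\psi}dg$.
\end{lemma}

Finally, let $P$ be a Markov kernel that is reversible for $\mu$ and stays in place with probability at least $1/2$. Its Dirichlet form is $\EE(u)=\frac12\iint(u(X)-u(Y))^2P(X,dY)\mu(dX)$. If $\lambda\Var_\mu(u)\le\EE(u)$ for all bounded $u$, and the starting law satisfies $\sigma_0\le M\mu$, then the spectral theorem and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mix}
d_{tv}(\sigma_0P^m,\mu)\le\sqrt M\,e^{-\lambda m}.
\end{equation}

\section{Isoperimetry}

We start by computing how strictly plurisubharmonic the squared distance is.

\begin{lemma}\label{lem:dist}
Let $\psi(X)=\frac12d(I,X)^2$. At $X=\diag(x_1,\dots,x_n)$, put $t_{ij}=\log(x_i/x_j)$ and $Z=X^{-1/2}WX^{-1/2}$. Then
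\[
\LL_1\psi(X;W)=\sum_{i,j}\frac{t_{ij}}{1-e^{-t_{ij}}}\,|Z_{ij}|^2 .
\]
Consequently squared distances and Busemann functions are psh, and balls and horoconvex bodies are pseudoconvex.
\end{lemma}

\begin{proof}
We have $\psi(X)=\tr\phi(X)$ with $\phi'(x)=(\log x)/x$. By continuity we may assume that the $x_i$ are distinct, and we read the divided differences with $i=j$ as derivatives. The Daleckii--Krein formula \cite{Bha} gives
\begin{align*}
\LL_1\psi(X;W)&=D^2\psi[W,W^*]+D\psi[WX^{-1}W^*]\\
&=\sum_{i,j}\Bigl(\frac{\phi'(x_i)-\phi'(x_j)}{x_i-x_j}+\frac{\phi'(x_i)}{x_j}\Bigr)|W_{ij}|^2
=\sum_{i,j}\frac{\log x_i-\log x_j}{x_j(x_i-x_j)}\,|W_{ij}|^2 .
\end{align*}
Substituting $|W_{ij}|^2=x_ix_j|Z_{ij}|^2$ proves the formula. Its coefficients are positive. By invariance under congruence, the lift of $d(Y,\cdot)^2$ is strictly plurisubharmonic for every $Y$. The Busemann function of a unit speed ray $(Y_t)$ is the locally uniform limit of $(d(Y_t,\cdot)^2-t^2)/2t$, so it is psh. The statements about sets follow from the facts listed above.
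\end{proof}

\subsection{Isoperimetry of pseudoconvex sets}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Let $u$ be bounded and locally Lipschitz, with $\int|\nabla u|^2d\mu<\infty$. Put $\sigma=\sinh(\log\kappa)/\log\kappa$. We claim that wherever $u$ is differentiable,
\begin{equation}\label{eq:CS}
\bigl|\pd_zu(X(z))|_{z=0}\bigr|^2\le\sigma\,|\nabla u(X)|^2\,\LL_1\psi(X;W).
\end{equation}
By unitary invariance we may take $X$ diagonal. In the notation of Lemma \ref{lem:dist}, the derivative on the left is $\tr(AZ)$ for a Hermitian matrix $A$ with $|A|=|\nabla u(X)|$. By Cauchy--Schwarz,
\[
|\tr(AZ)|^2\le\Bigl(\sum_{i,j}\frac{1-e^{-t_{ij}}}{t_{ij}}|A_{ji}|^2\Bigr)\LL_1\psi(X;W)
=\Bigl(\sum_{i,j}\frac{\sinh t_{ij}}{t_{ij}}|A_{ij}|^2\Bigr)\LL_1\psi(X;W),
\]
where we averaged the terms $(i,j)$ and $(j,i)$. Since $|t_{ij}|\le\log\kappa$, this proves \eqref{eq:CS}.

Apply Lemma \ref{lem:hormander} on $\widetilde\Omega$ to $U(g)=u(gg^*)$. The plurisubharmonic weight is $V(gg^*)+2n\log|\det g|$, and the strictly plurisubharmonic weight is $2\psi(gg^*)/R^2$. By \eqref{eq:CS} we can take $K=\frac12\sigma R^2|\nabla u|^2$. We obtain a holomorphic $f$ with
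\[
\int_{\widetilde\Omega}|U-f|^2\,d\nu\le\frac{\sigma R^2}{2}\int_{\widetilde\Omega}|\nabla u(gg^*)|^2\,d\nu,
\qquad d\nu=e^{-(V+2\psi/R^2)(gg^*)}\,|\det g|^{-2n}dg .
\]
Both $U$ and $\nu$ are invariant under $g\mapsto gk$ for unitary $k$. By Jensen's inequality, the bound remains true when $f(g)$ is replaced by its average $\int f(gk)\,dk$ over the unitary group. This average is holomorphic, and its derivative at $g$ vanishes in all directions $gS$ with $S$ skew-Hermitian. These directions span $\C^{n\times n}$ over $\C$, so the whole derivative vanishes. The set $\widetilde\Omega$ is connected because $\Omega$ and the unitary group are. Hence the average is a constant $c$.

Now push the inequality forward to $\Omega$, where $0\le2\psi/R^2\le1$. As in the Holley--Stroock perturbation argument \cite{HS}, removing this bounded weight costs a factor $e$:
\[
\Var_\mu(u)\le e\int|u-c|^2e^{-2\psi/R^2}d\mu\le\frac{e\sigma R^2}{2}\int|\nabla u|^2d\mu .
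\]
The second bound in the theorem holds because $\sigma\le\cosh(\log\kappa)\le\kappa$.
\end{proof}

\subsection{Bottlenecks below the threshold}

The body $\Omega_G$ is a thin tube around the diagonal matrices. Its width in the entry $(i,j)$ depends on $X_{ii}/X_{jj}$. When $\theta<1$ there is room to make the logarithm of this width slightly convex, and the widths multiply over the edges of $G$.

Fix $\theta<1$ and put $\gamma=(1-\theta)/100$. We use the coordinates
\[
h_i=\log X_{ii},\qquad c_{ij}=X_{ij}/\sqrt{X_{ii}X_{jj}},
\]
and write $C=(c_{ij})$ and $\rho=|C-I|$. Let
\[
\Omega_0=\bigl\{X:\ X_{ii}<e\text{ and }(X^{-1})_{ii}<e\text{ for all }i,\quad-\log\det C<\gamma^2/3\bigr\}.
\]
The functions $X_{ii}$, $(X^{-1})_{ii}$ and $-\log\det C=\sum_i\log X_{ii}-\log\det X$ are psh. Let $1+s_k$ be the eigenvalues of $C$. Then $\sum_ks_k=0$, and so $-\log\det C=\sum_k(s_k-\log(1+s_k))$. The function $s-\log(1+s)$ lies between $s^2/3$ and $s^2$ for $|s|\le1/2$, and exceeds $1/12$ elsewhere. Also $X_{ii}(X^{-1})_{ii}\ge1$. It follows that on $\Omega_0$,
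\begin{equation}\label{eq:small}
\rho<\gamma,\qquad |h_i|<1,\qquad I/3\prec X\prec3I .
\end{equation}
In particular $\Omega_0$ is a pseudoconvex body.

Let $\omega_{ij}(t)=e^{-\gamma t^2}$ if $ij$ is an edge of $G$, and $\omega_{ij}(t)=1$ otherwise. For $|t|\le2$,
\begin{equation}\label{eq:omega}
0.9\le\omega_{ij}\le1,\qquad|\omega_{ij}'|\le4\gamma,\qquad|\omega_{ij}''|\le2\gamma .
\end{equation}
Define
\begin{equation}\label{eq:body}
F(X)=\sum_{i<j}\omega_{ij}(h_i-h_j)\,|c_{ij}|^2,\qquad
\Omega_G=\{X\in\Omega_0:F(X)<\tau\},\qquad\tau=\frac{\gamma^2}{9n}.
\end{equation}

\begin{lemma}\label{lem:convex}
The function $F$ is $\theta$-convex on $\Omega_0$.
\end{lemma}

\begin{proof}
Congruence by a fixed positive diagonal matrix preserves the family of surfaces \eqref{eq:surface}, fixes $C$, and shifts $h$ by a constant. So we may compute at $X=C$, using only the bounds \eqref{eq:omega} on the weights. Write
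\[
W=\tfrac12(\Delta X+X\Delta)+M,\qquad\Delta=\diag(w_1,\dots,w_n),\quad w_i=W_{ii},
\]
so that $M$ has zero diagonal. Put $Y=\frac12(\Delta X-X\Delta)$, $M_\pm=M\pm Y$ and $\Gamma=|M|^2+|Y|^2$. Since $W=\Delta X+M_-=X\Delta+M_+$, we have $Q_\theta=Q'+E$, where
\begin{align*}
Q'&=\tfrac{1+\theta}2\bigl(\Delta X\bar\Delta+\Delta M_-^*+M_-\bar\Delta\bigr)
+\tfrac{1-\theta}2\bigl(\bar\Delta X\Delta+\bar\Delta M_++M_+^*\Delta\bigr),\\
E&=\tfrac{1+\theta}2\,M_-X^{-1}M_-^*+\tfrac{1-\theta}2\,M_+^*X^{-1}M_+ .
\end{align*}
Let $\pd,\pb$ denote derivatives at $z=0$ along $X+zW+\bar zW^*+|z|^2Q'$. Then
\[
\LL_\theta F(X;W)=\pd\pb F+DF[E].
\]

\emph{The main term.} Fix $i<j$ and put
\[
x=X_{ij},\quad\alpha=M_{ij},\quad\beta=\overline{M_{ji}},\quad p=\frac{w_i+w_j}2,\quad\zeta=\frac{w_i-w_j}2,\quad
\Gamma_{ij}=|\alpha|^2+|\beta|^2+2|x\zeta|^2 .
\]
We have $Y_{ij}=\zeta x$ and $\overline{Y_{ji}}=-\bar\zeta x$. Thus $\sum_{i<j}\Gamma_{ij}=\Gamma$, and
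\[
Q'_{ii}=|w_i|^2,\qquad Q'_{ij}=x(|p|^2+|\zeta|^2)+\alpha(\bar p-\theta\bar\zeta)+\beta(p+\theta\zeta).
\]
Hence $\pd h_i=w_i$ and $\pd\pb h_i=0$. Differentiating $X_{ij}=c_{ij}e^{(h_i+h_j)/2}$ now gives
\[
\pd c_{ij}=\alpha,\qquad\pb c_{ij}=\beta,\qquad\pd\pb c_{ij}=x|\zeta|^2-\theta\alpha\bar\zeta+\theta\beta\zeta .
\]
Since $2|x\zeta|(|\alpha|+|\beta|)\le\Gamma_{ij}$, we obtain
\[
\pd\pb|c_{ij}|^2=\Gamma_{ij}+2\theta\operatorname{Re}\bigl(\bar x(\beta\zeta-\alpha\bar\zeta)\bigr)\ge(1-\theta)\Gamma_{ij}.
\]
Also $\bigl|\pd|c_{ij}|^2\bigr|\le|x|(|\alpha|+|\beta|)$ and $\pd(h_i-h_j)=2\zeta$. By the product rule and \eqref{eq:omega},
\begin{align*}
\pd\pb\bigl(\omega_{ij}|c_{ij}|^2\bigr)
&\ge(1-\theta)\omega_{ij}\Gamma_{ij}-4|\omega_{ij}'|\,|x\zeta|(|\alpha|+|\beta|)-4|\omega_{ij}''|\,|x\zeta|^2\\
&\ge(90\gamma-8\gamma-4\gamma)\,\Gamma_{ij}.
\end{align*}
Summing over $i<j$ gives $\pd\pb F\ge78\gamma\Gamma$.

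\emph{The remainder.} The matrix $E$ is positive semidefinite, and $X^{-1}\preceq2I$. So $|E|\le\tr E\le4\Gamma$. In the direction $E$, the derivative of $h_i$ is $E_{ii}$, and that of $c_{ij}$ is $E_{ij}-c_{ij}(E_{ii}+E_{jj})/2$. Therefore
\[
|DF[E]|\le\sum_{i<j}\Bigl(2|c_{ij}||E_{ij}|+(1+4\gamma)|c_{ij}|^2\tr E\Bigr)\le(\rho+\rho^2)\tr E\le8\gamma\Gamma .
\]
Altogether $\LL_\theta F(X;W)\ge70\gamma\Gamma\ge0$.
\end{proof}

Let $\Phi(h)=\sum_{ij\in G}(h_i-h_j)^2$, the sum being over edges, and let $\cut(G)$ be the size of a maximum cut. Since $\Phi$ is convex, its maximum on $[-1,1]^n$ is attained at a vertex and equals $4\cut(G)$. The next lemma says that the volume of $\Omega_G$ concentrates where $\Phi$ is nearly maximal.

\begin{lemma}\label{lem:volume}
Put $b=\binom n2$, $v=(2\pi\tau)^b/b!$ and $K_n=2(2en)^n$. Let $\mu_G$ be the uniform probability measure on $\Omega_G$.
\begin{enumerate}
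\item[(a)] $(en)^{-n}\le\vol(\Omega_G)\big/\bigl(v\,e^{4\gamma\cut(G)}\bigr)\le2^{n+1}$.
\item[(b)] $\mu_G\{\Phi(h)\le4\cut(G)-s\}\le K_ne^{-\gamma s}$ for every $s\ge0$.
\item[(c)] If $\chi\in\{\pm1\}^n$ is a maximum cut, then $\mu_G\{\chi_ih_i>1-2/n\text{ for all }i\}\ge1/K_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lebesgue measure of the Frobenius norm is $dX=2^b\prod_iX_{ii}^n\,dh\,dc$, where $c=(c_{ij})_{i<j}\in\C^b$. Since $\det X=\det C\prod_iX_{ii}$, we get $d\vol=2^b(\det C)^{-n}\,dh\,dc$. For fixed $h\in(-1,1)^n$, the set $\{c:F<\tau\}$ is an ellipsoid, and its measure under $2^b\,dc$ is
\[
v\prod_{i<j}\omega_{ij}(h_i-h_j)^{-1}=v\,e^{\gamma\Phi(h)} .
\]
On this ellipsoid $\rho^2\le2F/0.9<\gamma^2/(4n)$. So $C$ is positive definite, $-\log\det C\le\rho^2<\gamma^2/3$, and $1\le(\det C)^{-n}\le2$. The identity $C^{-1}=I-(C-I)+(C-I)C^{-1}(C-I)$ gives $(C^{-1})_{ii}\le1+2\rho^2\le e^{1/n}$. As $(X^{-1})_{ii}=e^{-h_i}(C^{-1})_{ii}$, the whole ellipsoid lies in $\Omega_G$ when every $h_i>-1+1/n$.

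Thus the $h$-marginal of the volume on $\Omega_G$ is supported in $(-1,1)^n$, has density at most $2ve^{\gamma\Phi(h)}$, and has density at least $ve^{\gamma\Phi(h)}$ on $(-1+1/n,1)^n$. The upper bound in (a) follows. The box $\{1-2/n<\chi_ih_i<1-1/n\}$ has volume $n^{-n}$, and on it
\[
\Phi(h)\ge(4-16/n)\cut(G)\ge4\cut(G)-4n .
\]
So the part of $\Omega_G$ above this box has volume at least $(en)^{-n}ve^{4\gamma\cut(G)}$. This gives the lower bound in (a), and with the upper bound it gives (c). The set in (b) has volume at most $2^{n+1}ve^{4\gamma\cut(G)-\gamma s}$, and we divide by the lower bound in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $r=\sqrt\tau=(1-\theta)/(300\sqrt n)$ and $X\in B(I,r)$. The eigenvalues and diagonal entries of $X$ lie in $(e^{-r},e^r)$, and $|X-I|\le1.1r$. Hence $\rho\le1.3r$ and $F\le\rho^2/2<\tau$, and $X$ satisfies the inequalities that define $\Omega_0$. So $B(I,r)\subseteq\Omega_G$. The outer inclusion is \eqref{eq:small}, and $\Omega_G$ is a $\theta$-convex body by Lemma \ref{lem:convex}.

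Now let $G=K_{m,m}$ with $n=2m$. Let $s_1,s_2$ be the sums of the $h_i$ over the two sides, and put $u=s_1-s_2$. Each $h_i$ is $1$-Lipschitz on $\PD$, so $u$ is $n$-Lipschitz. We have
\[
\Phi(h)=m\sum_ih_i^2-2s_1s_2\le2m^2+u^2/2,\qquad4\cut(G)=4m^2 .
\]
By Lemma \ref{lem:volume}(b), $\mu_G\{|u|\le m\}\le K_ne^{-3\gamma m^2/2}$. By part (c), each of the sets $\{u\ge m\}$ and $\{u\le-m\}$ has measure at least $1/K_n$. Truncate $u$ to $[-m,m]$. The resulting function has variance at least $2m^2/K_n$ and mean squared gradient at most $n^2K_ne^{-3\gamma m^2/2}$. Therefore
\[
C_P(\mu_G)\ge\frac{e^{3\gamma n^2/8}}{2K_n^2}=\exp\Bigl(\frac{3(1-\theta)n^2}{800}-O(n\log n)\Bigr),
\]
which exceeds $e^{(1-\theta)n^2/300}$ for large $n$.
\end{proof}

\section{Sampling pseudoconvex bodies}\label{sec:sampling}

Until the end of Section \ref{sec:mixing}, $\Omega$ and $V$ are as in Theorem \ref{thm:sample}. A ball walk can stall for a long time near a corner of $\Omega$. We avoid this by adding a radial move that carries every point well inside the body. Set
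\[
\eta=\frac1L,\qquad s=\frac{\eta r}{4\sqrt\kappa},\qquad\delta=\frac s\Lambda,\qquad T(X)=X^{1-\eta}.
\]
The map $T$ is a diffeomorphism of $\PD$, and $T\Omega\subseteq\Omega$ by convexity. For $X=e^H\in\Omega$ let
\[
a(X)=e^{V(X)-V(TX)}\,(1-\eta)^N\,\frac{J((1-\eta)H)}{J(H)} .
\]
This is the Jacobian of $T$ with respect to $\mu$, that is, $\mu(TA)=\int_Aa\,d\mu$ for measurable $A\subseteq\Omega$.

From the point $X$, the walk does one of the following. Proposals outside $\Omega$ are rejected.
\begin{itemize}
\item With probability $1/2$, stay at $X$.
\item With probability $1/4$, choose a Hermitian $S$ uniformly with $|S|<\delta$, propose $X_S=X^{1/2}e^SX^{1/2}$, and accept with probability $\min\{1,e^{V(X)-V(X_S)}\}$.
\item With probability $1/8$, propose $TX$ and accept with probability $\min\{1,a(X)\}$.
\item With probability $1/8$, propose $T^{-1}X$ and accept with probability $\min\{1,1/a(T^{-1}X)\}$.
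\end{itemize}
The proposal $Y=X_S$ has density $1/(v_\delta J(S))$ on $B(X,\delta)$. This is symmetric in $X$ and $Y$, because exchanging them negates the eigenvalues of $S$. For the radial moves, the flows from $A$ to $TA$ and from $TA$ back to $A$ both equal $\frac18\int_A\min\{1,a\}\,d\mu$. So the walk is reversible for $\mu$.

\begin{lemma}\label{lem:radial}
For every $X\in\Omega$ we have $a(X)\ge1/2$, and the closed ball $\overline B(TX,s)$ lies in $\Omega$.
\end{lemma}

\begin{proof}
By convexity, $V(TX)\le(1-\eta)V(X)+\eta V(I)\le V(X)+\eta\Lambda$. With \eqref{eq:J} this gives
\[
\log a(X)\ge-\eta\Lambda-2\eta N-\tfrac12\eta N\log\kappa\ge-\tfrac12 .
\]

The diffeomorphism $\Psi(Y)=X\#_\eta Y$ sends $I$ to $TX$ and maps $B(I,r)$ into $\Omega$. Up to isometries it is the map $Z\mapsto Z^\eta$, evaluated at $Z=X^{-1/2}YX^{-1/2}$. So the singular values of its differential are
\[
\frac{\sinh(\eta t/2)}{\sinh(t/2)}\ge\eta e^{-|t|/2},
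\]
where $t$ runs over the differences of the eigenvalues of $\log Z$. For $Y\in B(I,r)$ the condition number of $Z$ is at most $\kappa e^{\sqrt2}<9\kappa$. Hence these singular values are at least $\eta/(3\sqrt\kappa)$.

Take a path of length at most $s$ starting at $TX$. Its preimage under $\Psi$ starts at $I$, and has length at most $3r/4$ up to its first exit from $B(I,r)$. So the preimage never exits, and the path stays in $\Omega$.
\end{proof}

\subsection{Smoothing on an inner set}

The set $\{X:\overline B(X,s)\subseteq\Omega\}$ is open, and its lift is
\[
\bigcap_{S=S^*,\ |S|\le s}\widetilde\Omega\,e^{-S/2}.
\]
It is therefore pseudoconvex. By Lemma \ref{lem:radial} it contains the connected set $T\Omega$. Let $\Omega'$ be the component that contains $T\Omega$. Then Theorem \ref{thm:poincare} applies to the restriction of $\mu$ to $\Omega'$.

\begin{lemma}\label{lem:smooth}
For every bounded measurable $u:\Omega\to\R$ there is a bounded locally Lipschitz function $\bar u$ on $\Omega'$ with
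\[
\int_{\Omega'}(u-\bar u)^2d\mu\le32eN\,\EE(u),\qquad
\int_{\Omega'}|\nabla\bar u|^2d\mu\le\frac{128eN}{\delta^2}\,\EE(u).
\]
\end{lemma}

\begin{proof}
For $X\in\Omega'$ let $D(X)=\mathbb E_S(u(X_S)-u(X))^2$, with $S$ as in the walk. The geodesic from $X$ through $X_S$ stays in $\Omega$ up to distance $s$. By convexity, $V(X_S)-V(X)\le\Lambda\delta/s=1$. So each such proposal is accepted with probability at least $1/e$, and
\begin{equation}\label{eq:local}
\int_{\Omega'}D\,d\mu\le8e\,\EE(u).
\end{equation}

Define $\bar u(X)=\int k(X,Y)u(Y)\,d\vol(Y)$, where $k(X,Y)=(\delta-d(X,Y))_+/Z_\delta$ and $Z_\delta$ makes $k(X,\cdot)$ a probability density. By homogeneity $Z_\delta$ does not depend on $X$. Since $\delta\le1/(4N)$, \eqref{eq:J} gives $1\le J(S)\le2$ for $|S|<\delta$. In particular $Z_\delta\ge v_\delta\delta/(N+1)$, so $v_\delta J(S)/Z_\delta\le4N/\delta$. By Jensen's inequality,
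\[
(\bar u(X)-u(X))^2\le\int k(X,Y)(u(Y)-u(X))^2d\vol(Y)\le4N\,D(X).
\]

The kernel $k$ is Lipschitz, so $\bar u$ is locally Lipschitz and we may differentiate under the integral. We may also subtract $u(X)$ from $u(Y)$, because $\int\nabla_Xk(X,Y)\,d\vol(Y)=0$. At $Y=X_S$, the derivative of $d(\cdot,Y)$ in the unit direction $X^{1/2}AX^{1/2}$ is $-\tr(AS)/|S|$, and its mean square over $S$ is $1/N$. Hence
\[
|\nabla\bar u(X)|\le\frac{4N}{\delta}\max_{|A|=1}\mathbb E_S\Bigl[\frac{|\tr(AS)|}{|S|}\,|u(X_S)-u(X)|\Bigr]\le\frac{4\sqrt{N\,D(X)}}{\delta}.
\]
Both claims now follow from \eqref{eq:local}.
\end{proof}

\subsection{Spectral gap and mixing time}\label{sec:mixing}

\begin{lemma}\label{lem:gap}
For every bounded measurable $u$ we have $\Var_\mu(u)\le O\bigl(N(\kappa\Lambda LR/r)^2\bigr)\,\EE(u)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:radial}, the walk moves from $X$ to $TX$ with probability at least $1/16$. So $\int(u-u\circ T)^2d\mu\le32\,\EE(u)$. Let $c$ be the $\mu$-mean of $\bar u$ on $\Omega'$. Using $a\ge1/2$ and $T\Omega\subseteq\Omega'$, and then Theorem \ref{thm:poincare} on $\Omega'$, we get
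\begin{align*}
\Var_\mu(u)&\le2\int(u-u\circ T)^2d\mu+2\int(u\circ T-c)^2d\mu\\
&\le64\,\EE(u)+4\int_{\Omega'}(u-c)^2d\mu\\
&\le64\,\EE(u)+8\int_{\Omega'}(u-\bar u)^2d\mu+16\kappa R^2\int_{\Omega'}|\nabla\bar u|^2d\mu .
\end{align*}
Now apply Lemma \ref{lem:smooth} and substitute $\delta=r/(4\sqrt\kappa\,\Lambda L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sample}]
The starting law has density at most $1/v_r$ with respect to $d\vol$. By \eqref{eq:J}, $\vol(\Omega)\le\kappa^{N/2}v_R$, so $\mu$ has density at least $e^{-\Lambda}\kappa^{-N/2}/v_R$. We can therefore use \eqref{eq:mix} with $\log M=L+N\log(R/r)$. The mixing bound follows from Lemma \ref{lem:gap}.

For integration we use the product estimator of \cite{DFK}. Put
\[
r_0=\frac{\eps r}{10N\Lambda},\qquad r_k=\frac{r_0}{(1-\eta)^k},\qquad A_k=\Omega\cap B(I,r_k),\qquad Z_k=\int_{A_k}e^{-V}d\vol .
\]
Then $A_\ell=\Omega$ for $\ell=\lceil L\log(R/r_0)\rceil$. Convexity along the diameters of $B(I,r)$ gives $|V-V(I)|\le\Lambda r_0/r\le\eps/10$ on $A_0$. Also $\log J\le Nr_0\le\eps/10$ there. So $Z_0$ is within a factor $e^{\pm\eps/5}$ of the known number $e^{-V(I)}v_{r_0}$.

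Since $TA_{k+1}\subseteq A_k$ and $a\ge1/2$, each ratio $Z_k/Z_{k+1}$ lies in $[1/2,1]$. Each $A_k$ is a pseudoconvex body with parameters $(\min\{r,r_k\},\min\{R,r_k\},\kappa,\Lambda)$. Its aspect ratio is at most $R/r$, so the first part of the theorem samples it in polynomial time.

Estimate $Z_k/Z_{k+1}$ by the fraction of $q$ independent samples from $A_{k+1}$ that fall in $A_k$. For exact samples, the product of these estimates has mean $Z_0/Z_\ell$ and relative variance at most $(1+1/q)^\ell-1$. By Chebyshev's inequality, $q=O(\ell/\eps^2)$ gives relative error at most $\eps/5$ with probability $7/8$. Running each walk to total variation distance $1/(8q\ell)$ adds at most $1/8$ to the failure probability.
\end{proof}

\subsection{Hardness below the threshold}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We reduce from the NP-hard problem of computing $\cut(G_0)$ for a graph $G_0$ on $k$ vertices \cite{GJS}. Form $G$ by replacing each vertex with $m$ copies and each edge with a complete bipartite graph. The size of a cut of $G$ is a multilinear function of the numbers of copies placed on one side, so $\cut(G)=m^2\cut(G_0)$. Take $m=k^j$ with $j=j(\eps)$ a large constant. Then $n=km$ satisfies $n^{2-\eps}+n\log n=o(m^2)$.

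Let $\widehat Z$ approximate $\vol(\Omega_G)$ within a factor $\exp(n^{2-\eps})$. By Lemma \ref{lem:volume}(a),
\[
\frac{\log(\widehat Z/v)}{4\gamma m^2}=\cut(G_0)+o(1),
\]
and rounding recovers $\cut(G_0)$.

By Lemma \ref{lem:volume}(b) with $s=m^2$, a uniform point of $\Omega_G$ satisfies
\[
\cut(G_0)-\frac14<\frac{\Phi(h)}{4m^2}\le\cut(G_0)
\]
with probability $1-o(1)$. A sample within total variation distance $1/4$ satisfies it with probability at least $2/3$ for large $k$. Reading the diagonal of the sample to $O(\log n)$ bits then determines $\cut(G_0)$.

The real cone is totally geodesic in $\PD$, so the real matrices in $\Omega_G$ form a geodesically convex body in it. Its volume element is a constant multiple of $(\det C)^{-(n+1)/2}dh\,dc$ with $c\in\R^b$. The ellipsoid above $h$ now has volume $v'e^{\gamma\Phi(h)/2}$, where $v'$ is the volume of a ball of radius $\sqrt\tau$ in $\R^b$. The proof of Lemma \ref{lem:volume} and the two reductions apply with $\gamma/2$ in place of $\gamma$ in the exponents.
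\end{proof}

\subsection{Discussion}

We have not tried to optimize the exponents in Theorem \ref{thm:sample}. Two larger questions remain. The first is whether the running time can be made polynomial in $\log\kappa$. By Proposition \ref{prop:kappa}, this cannot come from a better bound on $C_P$.

The second concerns real symmetric matrices. Our hardness result covers them, but the positive results use the complex structure of $GL_n(\C)$. We do not know whether horoconvex bodies in the real cone satisfy a dimension-free bound. Proposition \ref{prop:hyp} shows that they do in real hyperbolic space.

\section{Appendix: two complements}

\subsection{Dependence on the condition number}

\begin{prop}\label{prop:kappa}
For $n=2$ and large $\kappa$, the uniform measure on the body \eqref{eq:interval}, which has radius at most $\log\kappa$, has Poincar\'e constant at least $c\kappa/\log^2\kappa$, where $c>0$ is an absolute constant.
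\end{prop}

\begin{proof}
Let $t$ be the logarithm of the condition number of $X$. By the formula for $J$, the density of $t$ is proportional to $(\log\kappa-t)\sinh^2(t/2)$ on $(0,\log\kappa)$. The integral of this function is of order $\kappa$.

Let $u=(X_{11}-X_{22})/\tr X$. By unitary invariance $u=\xi\tanh(t/2)$, where $\xi$ is uniform on $[-1,1]$ and independent of $t$. So $\Var(u)\to1/3$ as $\kappa\to\infty$.

Put $A=(X/\tr X)(\diag(1,-1)-uI)$. Then $|\nabla u|^2=\tr(A^2)$ and $\tr A=0$. By the Cayley--Hamilton theorem,
\[
|\nabla u|^2=-2\det A=\frac{1-u^2}{2\cosh^2(t/2)} .
\]
The mean of this quantity is $O(\log^2\kappa/\kappa)$.
\end{proof}

\subsection{Real hyperbolic space}

Here we use the following theorem of Chandrasekaran, Deshpande and Vempala \cite{CDV}. Let $f>0$ be smooth on a convex set in $\R^n$ of Euclidean diameter $D'$, and suppose that $f^{-1/(n-1)}$ is convex. If $S_1,S_2,S_3$ is a measurable partition of the set and $S_1,S_2$ are at Euclidean distance $d'$, then $\int_{S_3}f\ge(d'/D')\min\{\int_{S_1}f,\int_{S_2}f\}$.

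\begin{prop}\label{prop:hyp}
Let $\Omega$ be a compact intersection of closed horoballs in the hyperbolic space of curvature $-1$ and dimension $n\ge2$, and let $D>0$ be its diameter. For every measurable partition $\Omega=S_1\cup S_2\cup S_3$,
\[
\vol(S_3)\ge\frac{d(S_1,S_2)}{De^{2D}}\min\{\vol(S_1),\vol(S_2)\}.
\]
\end{prop}

\begin{proof}
In the upper half-space model, horoballs are Euclidean balls or half-spaces, so $\Omega$ is convex in the Euclidean sense. After a dilation we have $1\le x_n\le e^D$ on $\Omega$. Both the geodesic and the straight segment between two points of $\Omega$ stay in $\Omega$. Hence $D'\le De^D$ and $d'\ge d(S_1,S_2)$. The function $f=x_n^{-(n-1)}$ satisfies the hypothesis above, and the hyperbolic volume density $x_n^{-n}$ lies between $e^{-D}f$ and $f$ on $\Omega$. The inequality follows.
\end{proof}

\end{document}
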